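\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\frob}{^{\mathrm F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Donkin's $p$-Filtration Conjecture for $\SL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donkin conjectured that a module for a semisimple group in
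characteristic $p$ has a good $p$-filtration if and only if its tensor
product with the Steinberg module has a good filtration. We settle this
conjecture for $\SL_3$: it is true for every odd $p$ and false for
$p=2$. To do this we pass to equivariant modules over the basic algebra
of the Frobenius kernel, and bound the weights of this algebra using the
function which gives the good filtration dimensions of the irreducible
modules. For odd $p$ we then calculate the length of a shortest
resolution by modules with a good $p$-filtration. We also show that the
version of the conjecture for higher Frobenius kernels is false for
$\SL_3$ when $p=3$.
\end{abstract}

\maketitle

\section*{Introduction and Background}

Let $G$ be a semisimple, simply connected group over an algebraically
closed field $k$ of characteristic $p$. A \emph{good $p$-filtration} of
a $G$-module is a filtration with sections
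$L(\lambda)\otimes\nabla(\nu)\frob$, where $\lambda$ is $p$-restricted
and $\nu$ is dominant. In 1990 Donkin conjectured that a finite
dimensional $G$-module $M$ has such a filtration if and only if
$\St\otimes M$ has a good filtration, $\St$ being the Steinberg module.

The `only if' half was proved by Andersen~\cite{and1} for $p\ge 2h-2$,
where $h$ is the Coxeter number. It also holds for $p\ge 2h-4$ and for
all groups of rank two~\cite{kn,bnpsten}. The `if' half was proved for
$\SL_2$ in~\cite[proposition 4.3]{and1}, and as far as we know it has
not been proved for any other simple group, for any prime
(see~\cite[section 4]{and2} and~\cite{bnps3}). Its special case
$M=\nabla(\lambda)$ is a question of Jantzen~\cite{jandar}. The answer
to that question is positive for $\SL_3$~\cite{jandar,parker} and for
large $p$~\cite{ps,and2}. Bendel, Nakano, Pillen and Sobaje showed that
it is negative in type $G_2$ for $p=2$~\cite{bnpsg2}, and in further
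cases with $p$ small~\cite{bnps2}.

In this paper we prove that the conjecture holds for $\SL_3$ if and only
if $p$ is odd (Theorems~\ref{thm:odd} and~\ref{thm:fail}). Donkin made
the same conjecture for each Frobenius kernel $G_r$. For $\SL_3$ and
$r\ge2$ we show that it fails if $p\le3$; we do not decide it for
$p\ge5$.

We take a function from Parker's calculation of good filtration dimensions
for $\SL_3$~\cite{parker}. There the degrees in which $\Ext$ groups
against Weyl modules or induced modules can occur are controlled by the
position of the weights, through an explicit function $g$, and this
information is carried along exact sequences. We use $g$, as a count of
reflecting hyperplanes, to bound weights when constructing filtrations. After dualising, the first section has to be
found in the kernel of a map between two modules with Weyl filtrations.
The vanishing of $\Ext$ groups shows that an obstruction can only occur
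some distance below the top weights, while $g$ bounds how far below the
top weights we need to look. For odd $p$ these two estimates leave one
borderline case, which we remove using linkage. In the two cases of
Section~5 the second distance is large enough to produce a
counterexample.

We now fix our notation, referring to~\cite{jantz} for the general
theory. From now on $G=\SL_3(k)$ and all modules are finite dimensional.
We write $\alpha_1,\alpha_2$ for the simple roots, $\omega_1,\omega_2$
for the fundamental weights and $(a,b)$ for $a\omega_1+b\omega_2$. So
$\rho=(1,1)=\alpha_1+\alpha_2$. We put $(a,b)^*=(b,a)$. The sets of
dominant and of $p^r$-restricted weights are $X^+$ and $X_r$. For
$\nu\in X^+$ we have the irreducible, induced, Weyl and indecomposable
tilting modules $L(\nu)$, $\nabla(\nu)$, $\Delta(\nu)$ and $T(\nu)$. We
put $V=\nabla(1,0)$, $\St_r=L((p^r-1)\rho)$ and $\St=\St_1$. The $r$th
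Frobenius twist of $M$ is $M^{(r)}$, with $M\frob=M^{(1)}$, and
$M^{(-r)}$ is the result of untwisting a module on which $G_r$ acts
trivially.

The \emph{height} of a weight is $\hgt(a,b)=a+b$, so each simple root
has height $1$. We write $h(M)$ for the largest height of a weight of
$M$, with $h(0)=-\infty$. Let $B$ be the Borel subgroup corresponding to
the negative roots and $U$ its unipotent radical. The algebra
$R=\Dist(U)$ is generated by the divided powers of the root vectors
$f_1$ and $f_2$. We grade it so that $f_1$ and $f_2$ have degree $1$,
and write $R_+$ for its augmentation ideal. A non-zero weight vector is
\emph{primitive} if it is fixed by the positive root subgroups.

\section{Good filtrations and equivariant modules}

\begin{defn}
A \emph{good $(p,r)$-filtration} of a $G$-module is a filtration with
sections $L(\lambda)\otimes\nabla(\nu)^{(r)}$, where $\lambda\in X_r$
and $\nu\in X^+$. We write $\mathrm D(r)$ for Donkin's conjecture that a
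$G$-module $M$ has a good $(p,r)$-filtration if and only if
$\St_r\otimes M$ has a good filtration.
\end{defn}

We collect the known results that we will use.

\begin{propn}\label{propn:std}
\begin{enumerate}
\item[(i)] If $N$ has a Weyl filtration then
$\Ext^i_G(N,\nabla(\tau))=0$ for all $i>0$ and $\tau\in X^+$.
Conversely, vanishing for $i=1$ and all $\tau$ implies that $N$ has a
Weyl filtration.
\item[(ii)] Having a Weyl filtration is preserved by tensor products and
by restriction to Levi subgroups.
\item[(iii)] For every $G$-module $N$ and $\tau\in X^+$ we have
$\Ext^i_B(N,k_\tau)\cong\Ext^i_G(N,\nabla(\tau))$.
\item[(iv)] If $\nu\in X^+$ and $\nu+\gamma\in X^+$ for every weight
$\gamma$ of the $G$-module $N$, then $N\otimes\Delta(\nu)$ has a Weyl
filtration.
\end{enumerate}
\end{propn}
\begin{proof}
See~\cite[II, chapter 4]{jantz}. Parts (iii) and (iv) follow from
Kempf's vanishing theorem and the tensor identity.
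\end{proof}

Fix $r\ge1$. For $\lambda\in X_r$ put
$\hat\lambda=2(p^r-1)\rho-\lambda^*$ and $Q(\lambda)=T(\hat\lambda)$.
Let $Q=\bigoplus_{\lambda\in X_r}Q(\lambda)$.

\begin{propn}\label{propn:kn}
\begin{enumerate}
\item[(i)] As a $G_r$-module, $Q(\lambda)$ is the projective cover of
$L(\lambda)$.
\item[(ii)] The module $\St_r\otimes M$ has a good filtration if and
only if $\Hom_{G_r}(Q,M)^{(-r)}$ has one.
\end{enumerate}
\end{propn}
\begin{proof}
Part (i) is Donkin's tilting module conjecture, which is known for
$\SL_3$ in every characteristic; see~\cite{donk,bnps1}. Part (ii)
is~\cite[theorem 9.2.3]{kn}; see also~\cite[section 2.4]{bnpsten}.
\end{proof}

Let $A=\End_{G_r}(Q)^{(-r)}$. This is a basic algebra on which $G$ acts
by automorphisms. The projections onto the $Q(\lambda)$ are
$G$-invariant idempotents $e_\lambda$, and
$A=J\oplus\bigoplus_\lambda ke_\lambda$, where $J$ is the radical. The
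functor $\Hom_{G_r}(Q(\mu),-)^{(-r)}$ is exact. It takes
$L(\lambda)\otimes Y^{(r)}$ to $Y$ if $\lambda=\mu$, and to zero for
other $\lambda\in X_r$. In particular
\begin{equation}\label{mult}
[e_\lambda Ae_\mu:L(\nu)]=[Q(\lambda):L(\mu+p^r\nu)].
\end{equation}

\begin{defn}
An \emph{equivariant module} is a left $A$-module $N$ which is also a
$G$-module, such that $A\otimes N\to N$ is a $G$-homomorphism. We say
that $N$ is \emph{standard} if $JN=0$, $N=e_\lambda N$ for some
$\lambda$, and $N$ is a Weyl module for $G$. A \emph{standard
filtration} is a filtration by equivariant submodules with standard
sections.
\end{defn}

The next Lemma is Morita theory with the action of $G$ retained. The
functor involved is the one used in~\cite{kn}.

\begin{lem}\label{lem:morita}
$\mathrm D(r)$ holds if and only if every equivariant module which has a
Weyl filtration as a $G$-module has a standard filtration.
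\end{lem}
\begin{proof}
The module $Q$ is a projective generator for $G_r$. So
$\Hom_{G_r}(Q,-)$ is an equivalence from $G_r$-modules to right
$\End_{G_r}(Q)$-modules, with inverse $-\otimes_{\End_{G_r}(Q)}Q$. Both
functors, and the unit and counit, respect compatible actions of $G$.
Hence
$$M\mapsto\bigl(\Hom_{G_r}(Q,M)^{(-r)}\bigr)^*$$
is an anti-equivalence from $G$-modules to equivariant modules. The
modules $L(\lambda)\otimes\nabla(\nu)^{(r)}$ correspond to the standard
modules. By Proposition~\ref{propn:kn}(ii), the modules $M$ for which
$\St_r\otimes M$ has a good filtration correspond to the equivariant
modules with a Weyl filtration. A standard filtration is a Weyl
filtration, so the Lemma follows.
\end{proof}

\section{Modules with a Weyl filtration}

In this section $N$ is a $G$-module with a Weyl filtration. We first
give a criterion for a primitive vector to begin such a filtration.

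\begin{lem}\label{lem:pure}
Let $w\in N$ be primitive of weight $\tau$, with $w\notin R_+N$. Then
the $G$-submodule generated by $w$ is isomorphic to $\Delta(\tau)$, and
the quotient of $N$ by it has a Weyl filtration.
\end{lem}
\begin{proof}
We have $\Ext^1_G(\Delta(\sigma),\Delta(\sigma'))=0$ unless
$\sigma<\sigma'$. So there are submodules $N_1\subseteq N_2$ of $N$ such
that $N_1$, $N_2/N_1$ and $N/N_2$ are filtered by modules
$\Delta(\sigma)$ with $\hgt\sigma$ respectively greater than, equal to
and less than $\hgt\tau$. Moreover $N_2/N_1$ is a direct sum of Weyl
modules.

A Weyl module is generated over $R$ by its highest weight vector, so the
vectors of weight $\tau$ in $N_1$ lie in $R_+N_1$. Thus $w$ lies in
$N_2$ but not in $N_1$, and its image generates a direct summand
$\Delta(\tau)$ of $N_2/N_1$. The homomorphism $\Delta(\tau)\to N$
defined by $w$ is therefore injective, and its cokernel is filtered by
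$N_1$, a complement to this summand, and $N/N_2$.
\end{proof}

Suppose $p$ is odd. The products $f_if_j$ form a basis of $R$ in degree
$2$. In degree $3$ we have the relations $f_1r_{1j}+f_2r_{2j}=0$, of
weight $-\beta_j$, given by the following table. The last two rows are
to be used only when $p=3$.
\begin{equation}\label{table}
\begin{array}{c|ccl}
j&r_{1j}&r_{2j}&\quad\beta_j\\\hline
1&f_1f_2-2f_2f_1&f_1^2&2\alpha_1+\alpha_2=(3,0)\\
2&f_2^2&f_2f_1-2f_1f_2&\alpha_1+2\alpha_2=(0,3)\\
3&f_1^2&0&3\alpha_1=(6,-3)\\
4&0&f_2^2&3\alpha_2=(-3,6)
\end{array}
\end{equation}

\begin{lem}\label{lem:rel}
Let $\tau\in X^+$.
\begin{enumerate}
\item[(i)] If $N_1$ is a submodule of $N$ such that $N/N_1$ has a Weyl
filtration, then every vector of weight $\tau$ in $N_1\cap R_+N$ lies in
$R_+N_1$.
\item[(ii)] Suppose $p$ is odd and $h(N)\le\hgt\tau+3$. Let $y_i\in N$
have weight $\tau+\alpha_i$ and suppose $f_1y_1+f_2y_2=0$. Then there
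are vectors $z_j\in N$ of weight $\tau+\beta_j$ with
$$y_i=\sum_jr_{ij}z_j\qquad(i=1,2).$$
In particular $y_1=y_2=0$ if $h(N)\le\hgt\tau+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Finite dimensional $B$-modules are the same as finite dimensional weight
graded $R$-modules. So Proposition~\ref{propn:std}(i) and (iii) give
$$\bigl(\Tor_1^R(k,N)_\tau\bigr)^*\cong\Ext^1_B(N,k_\tau)
\cong\Ext^1_G(N,\nabla(\tau))=0.$$
Applying this to $N/N_1$ gives (i).

For (ii) take a minimal graded free resolution $P_2\to P_1\to R\to k$ of
right $R$-modules. In degrees at most $3$ the generators of $P_1$
correspond to $f_1$ and $f_2$, together with $f_1^{(3)}$ and $f_2^{(3)}$
if $p=3$. The dimensions of $R$ in degrees $1$, $2$, $3$ are $2$, $4$,
$6$. Hence $P_2$ has no generators of degree less than $3$, and in
degree $3$ it has two generators if $p\ge5$ and four if $p=3$. These are
given by~\eqref{table}. The pair $(y_1,y_2)$ is a cycle in
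$(P_1\otimes_RN)_\tau$, and so it is a boundary. Generators of $P_2$ of
degree at least $4$ contribute nothing to $(P_2\otimes_RN)_\tau$, since
$h(N)\le\hgt\tau+3$.
\end{proof}

\begin{lem}\label{lem:three}
Suppose $p=3$ and $c\in\{1,2\}$. Let $y\in N$ have weight $\tau$ with
$\langle\tau,\alpha_i^\vee\rangle\ge2$. If $f_i^cy=0$ then
$y\in f_i^{3-c}N$.
\end{lem}
\begin{proof}
Restrict $N$ to the Levi subgroup of $\alpha_i$. Since $f_i^3=0$, the
assertion passes to extensions. So by
Proposition~\ref{propn:std}(ii) it is enough to consider a Weyl module
for this subgroup, with basis $f_i^{(j)}v$, $0\le j\le n$. We may take
$y=f_i^{(j)}v$ with $n-2j\ge2$. Then $j+c\le n$ and
$f_i^cy=(j+1)\cdots(j+c)f_i^{(j+c)}v$. This vanishes exactly when the
least non-negative residue of $j$ modulo $3$ is at least $3-c$. In that
case $f_i^{3-c}f_i^{(j-3+c)}v$ is a non-zero multiple of $y$.
\end{proof}

\section{The algebra $A$ for the first Frobenius kernel}

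Throughout this section and the next, $p$ is odd and $r=1$. We call
$\lambda\in X_1$ \emph{low} if $\hgt\lambda\le p-2$, so that $\lambda$
lies in the closure of the fundamental alcove, and \emph{high}
otherwise. A pair $\lambda,\mu$ is \emph{mixed} if one of them is low
and the other is high.

Let $\kappa=\mu+p\nu$ be a dominant weight inside an alcove, with
$\mu\in X_1$. Following~\cite[section 5]{parker} we put
$$g(\kappa)=\begin{cases}2\hgt\nu&\text{if $\mu$ is low,}\\
2\hgt\nu+1&\text{if $\mu$ is high.}\end{cases}$$
It is shown there that $g(\kappa)$ is the good filtration dimension of
$L(\kappa)$. It is also the number of reflecting hyperplanes which
separate $\kappa$ from the fundamental alcove. So it is strictly
increasing for the strong linkage order $\uparrow$,
by~\cite[II, 6.6]{jantz}.

\begin{lem}\label{lem:heights}
Let $L(\nu)$ be a composition factor of $e_\lambda Ae_\mu$. Then
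$\hgt\nu\le2$. Suppose that $\hgt\nu=2$. Then $\lambda$ and $\mu$ are
not both high, and if the pair is mixed then $\nu=\rho$ and $L(\nu)$
occurs only once.
\end{lem}
\begin{proof}
Put $\kappa=\mu+p\nu$. By~\eqref{mult}, $L(\kappa)$ is a composition
factor of $T(\hat\lambda)$. This module is built from
$\Delta(\hat\lambda)$ by successive non-split extensions with Weyl
modules, so $\kappa\uparrow\hat\lambda$ by the strong linkage
principle~\cite[II, 6.13 and 6.20]{jantz}.

Case (i): $\lambda$ lies on a wall. Then so does $\mu$, and both have
height at least $p-2$. From $\hgt\kappa\le\hgt\hat\lambda$ we get
$$p\hgt\nu\le4(p-1)-\hgt\lambda-\hgt\mu\le2p.$$
Equality throughout forces $\lambda$ and $\mu$ to be low.

Case (ii): $\lambda$ lies inside an alcove. Then
$\hat\lambda=p\rho+\lambda'$, where $\lambda'\in X_1$ lies inside the
other restricted alcove. Thus $g(\hat\lambda)$ is $5$ if $\lambda$ is
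low and $4$ if $\lambda$ is high. We have
$g(\kappa)\le g(\hat\lambda)$, with equality only if
$\kappa=\hat\lambda$. All the assertions follow.
\end{proof}

The weights of a $G$-module are permuted by the Weyl group. So the Lemma
shows that every weight of $A$ has height at least $-2$. If a weight of
$e_\lambda Ae_\mu$ has height $-2$ then $\lambda$ and $\mu$ are not both
high, and if the pair is mixed then that weight is $-\rho$.

We need the following part of Yehia's calculation of extensions.

\begin{propn}\label{propn:yehia}
Let $\lambda,\mu\in X_1$. The $G$-module
$\Ext^1_{G_1}(L(\lambda),L(\mu))^{(-1)}$ is a direct sum of copies of
$k$, $V$ and $V^*$. It is zero unless the pair $\lambda,\mu$ is mixed.
If $p=3$ then it has a summand $k$ only when
$\{\lambda,\mu\}=\{0,\rho\}$, and it is zero when exactly one of
$\lambda,\mu$ lies in $\{0,\rho\}$.
\end{propn}
\begin{proof}
This can be read from the tables in~\cite[proposition 3.3.2]{yehia},
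which are reproduced in~\cite[proposition 4.1]{parker}.
\end{proof}

\begin{lem}\label{lem:gens}
There is a $G$-submodule $\Gamma$ of $J$ with $J=\Gamma+J^2$, which is a
direct sum of copies of $k$, $V$ and $V^*$, each contained in
$e_\lambda Je_\mu$ for some mixed pair $\lambda,\mu$.
\end{lem}
\begin{proof}
The $G$-module $e_\lambda(J/J^2)e_\mu$ is dual to the one in
Proposition~\ref{propn:yehia}, so we have to lift its summands to $J$.
The Weyl modules $\Delta(\nu)$ with $\hgt\nu\le2$ are irreducible,
except for $\Delta(\rho)$ when $p=3$. So if $p\ge5$ then $A$ is a
semisimple $G$-module by Lemma~\ref{lem:heights}, and we are done. If
$p=3$ the same argument applies to the summand of $A$ whose weights are
not in the root lattice. This leaves only $e_0Ae_\rho$ and $e_\rho
Ae_0$. We treat $Z=e_0Ae_\rho$; for the other case reverse the order of
the products below.

By~\eqref{mult} and Lemma~\ref{lem:heights} the only weight of $Z$ of
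height $2$ is $\rho$, and its weight space $Z_\rho$ is a line. This line
lies in $J^2$ by Proposition~\ref{propn:yehia}. In the quiver of $A$ the
vertices $0$ and $\rho$ are joined only to each other, so
$Z\cap J^2=ZY$ with $Y=e_\rho Je_\rho$. By Lemma~\ref{lem:heights}, $Y$
is a direct sum of copies of $k$, $V$ and $V^*$. An invariant element of
$Y$ acts nilpotently on the line $Z_\rho$, and hence acts on it as zero.
The summand of $Z$ with weights outside the root lattice is a sum of
copies of $V$ and $V^*$. So multiplication gives a homomorphism
$V\otimes V^*\to Z\cap J^2$ whose image $C$ contains $Z_\rho$.

Now $V\otimes V^*=T(\rho)$ is uniserial with factors $k$, $L(\rho)$,
$k$. Thus $C$ is $T(\rho)$ or $\nabla(\rho)$, and has a good filtration.
The quotient $Z/C$ has no weights of height $2$, so it is a direct sum
of copies of the Weyl modules $k$, $V$ and $V^*$. Hence
$\Ext^1_G(Z/C,C)=0$, and a complement to $C$ in $Z$ is the required
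lift.
\end{proof}

\section{The case of odd characteristic}

The following Proposition is the inductive step in the proof of the main
Theorem.

\begin{propn}\label{propn:main}
Let $N\ne0$ be an equivariant module with a Weyl filtration and let
$S=\{n\in N\mid Jn=0\}$. Then some $e_\lambda S$ contains a primitive
vector which is not in $R_+N$.
\end{propn}
\begin{proof}
We suppose that this is false. Put $h=h(N)$. As a $G$-module $N$ is the
direct sum of its \emph{low part}, which is the sum of the $e_\lambda N$
with $\lambda$ low, and its \emph{high part}. Both have Weyl
filtrations. Let $N'$ be the high part if this has a weight of height
$h$, and the low part otherwise. Let $N''$ be the other part. Thus
$h(N')=h$, and $h(N'')\le h-1$ if $N'$ is the low part. We write
$S=S'\oplus S''$ accordingly.

The module $\Gamma$ of Lemma~\ref{lem:gens} generates $J$ and maps each
part of $N$ into the other. So its action gives exact sequences of
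$G$-modules
\begin{equation}\label{delta}
0\to S'\to N'\stackrel{\delta}{\to}\Gamma^*\otimes N'',\qquad
0\to S''\to N''\stackrel{\delta}{\to}\Gamma^*\otimes N'.
\end{equation}
In each sequence the last two terms have Weyl filtrations.

\medskip
Step (i): \emph{we bound $h(S')$ and $h(S'')$ from above.}
Let $w\in e_\lambda S$ be a non-zero weight vector of maximal height in
$S'$, or of maximal height in $S''$. Suppose its weight $\tau$ has
height at least $h-2$. Then $w$ is primitive, so $\tau$ is dominant, and
$w\in R_+N$ by our supposition. As $R$ is generated by $f_1$ and $f_2$
in degrees at most $2$, we may write
\begin{equation}\label{wx}
w=f_1x_1+f_2x_2
\end{equation}
with $x_i\in e_\lambda N$ of weight $\tau+\alpha_i$. We may project the
$x_i$ to the summand of $e_\lambda N$ for the linkage class of $\tau$,
since $w$ lies in that summand.

The $x_i$ are not both zero. By the maximality of $w$ and~\eqref{delta},
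the $\delta(x_i)$ are not both zero either. But
$f_1\delta(x_1)+f_2\delta(x_2)=0$. So Lemma~\ref{lem:rel}(ii) shows that
the target of $\delta$ has a weight of height at least $\hgt\tau+3$.
Since $h(\Gamma^*)\le1$, the part of $N$ which does not contain $w$ has
a weight of height at least $\hgt\tau+2$. We conclude that
\begin{equation}\label{bound}
h(S)\le h-2,\quad\text{and}\quad h(S')\le h-3
\text{ if $N'$ is the low part.}
\end{equation}

\medskip
Step (ii): \emph{given weight vectors $z_j\in N'$ of height $h$, not all
zero, there is an element $b$ of weight $-\rho$ in some $e_\lambda
Ae_\mu$ such that the $bz_j$ lie in $S''$ and are not all zero.}

Take $m\ge0$ maximal such that some $J^mz_j$ is non-zero. Choose a
weight vector $b$ in some $e_\lambda J^me_\mu$ with some $bz_j\ne0$. All
the $bz_j$ lie in $S$. By~\eqref{bound} and Lemma~\ref{lem:heights} the
weight of $b$ has height $-2$, so $\lambda$ and $\mu$ are not both high.
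They are not both low, by the second statement of~\eqref{bound}. So the
pair is mixed, the $bz_j$ lie in $S''$, and $b$ has weight $-\rho$.

Let $\mathcal T$ be the set of non-zero weight vectors of height $h-2$
which lie in some $e_\lambda S''$. We have just shown that $\mathcal T$
is not empty. By~\eqref{bound}, its elements have maximal height in
$S''$.

\medskip
Step (iii): \emph{from one element of $\mathcal T$ we construct others.}
Let $w\in\mathcal T$ have weight $\tau$ and choose $x_1,x_2$ as
in~\eqref{wx}. Choose one of the summands $\Gamma_0$ of $\Gamma$ such
that the components $y_i\in\Gamma_0^*\otimes N'$ of the $\delta(x_i)$
are not both zero. Apply Lemma~\ref{lem:rel}(ii) to the summand of
$\Gamma_0^*\otimes N'$ for the linkage class of $\tau$. We get
$$y_i=\sum_jr_{ij}\tilde z_j,$$
where $\tilde z_j$ has weight $\tau+\beta_j$, of height $h+1$.

It follows that $\Gamma_0$ is $V$ or $V^*$, and that $\tilde
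z_j=v\otimes z_j$, where $v$ is a highest weight vector of $\Gamma_0^*$
and $z_j\in N'$ has height $h$. Let $\omega\in\{\omega_1,\omega_2\}$ be
the weight of $v$. A non-zero $\tilde z_j$ is primitive, so
\begin{equation}\label{linked}
z_j\ne0\text{ implies that }\tau+\beta_j\text{ is linked to }\tau.
\end{equation}
Let $a\in\Gamma_0$ be the lowest weight vector dual to $v$. Comparing
coefficients of $v$ gives $ax_i=\sum_jr_{ij}z_j$.

Now take $b$ as in Step (ii) and put $w_j=bz_j$. The algebra $A$ has no
weight of height $-3$. Hence $ba=0$, and $b$ is killed by $f_1$ and
$f_2$, so that its action on $N$ commutes with theirs. Therefore
\begin{equation}\label{wrel}
\sum_jr_{ij}w_j=bax_i=0\qquad(i=1,2).
\end{equation}
The $w_j$ are not all zero. Those which are non-zero lie in $\mathcal
T$, and $w_j$ has weight
\begin{equation}\label{newwt}
\tau_j=\tau+\beta_j-(\omega+\rho),\qquad\omega+\rho\in\{(2,1),(1,2)\}.
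\end{equation}

\medskip
Step (iv): \emph{we may choose $w$ so that $w_1=w_2=0$.}
In this step congruences are modulo $p$. Suppose $z_1\ne0$. Represent
$\tau+\rho$ by a $\GL_3$-weight $(c_1,c_2,c_3)$. By~\eqref{linked}, the
triple $(c_1+2,c_2-1,c_3-1)$ is congruent to a permutation of
$(c_1,c_2,c_3)$. As $p$ is odd this permutation has no fixed point, so
it is a $3$-cycle. The two $3$-cycles give $\tau+\rho\equiv(-2,1)$ and
$\tau+\rho\equiv(-1,-1)$. In the same way $z_2\ne0$ gives
$\tau+\rho\equiv(1,-2)$ or $(-1,-1)$.

So if $z_j\ne0$ for $j=1$ or $j=2$, then $\tau+\rho$ is congruent to an
element of
$$\Sigma=\{(-2,1),\ (1,-2),\ (-1,-1)\},$$
and $\tau+\beta_j+\rho$ is congruent to $(1,1)$, $(2,-1)$ or $(-1,2)$.
By~\eqref{newwt}, $\tau_j+\rho$ is then congruent to one of
$$(-1,0),\quad(0,-1),\quad(0,-2),\quad(1,-3),\quad(-3,1),\quad(-2,0).$$
None of these is congruent to an element of $\Sigma$ modulo an odd
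prime. Hence if $w_1$ or $w_2$ is non-zero, we may use it in place of
$w$ and repeat Step (iii), and this time we get $z_1=z_2=0$.

If $p\ge5$ then $j$ takes only the values $1$ and $2$, and we have a
contradiction.

\medskip
Step (v): \emph{the case $p=3$.}
With $w$ as in Step (iv), one of $w_3$, $w_4$ is non-zero, and
\eqref{wrel} reads $f_1^2w_3=0$ and $f_2^2w_4=0$. Suppose $w_3\ne0$. (If
$w_4\ne0$ we exchange the roles of $\alpha_1$ and $\alpha_2$.)
By~\eqref{newwt} we have $\langle\tau_3,\alpha_1^\vee\rangle\ge4$.

Among the elements of $\mathcal T$ which are killed by $f_1^2$, choose
$u$, of weight $\sigma$, with $\langle\sigma,\alpha_1^\vee\rangle$ as
large as possible. This number is at least $4$. So $u=f_1x$ for a weight
vector $x\in N''$, by Lemma~\ref{lem:three}. As $x$ has height $h-1$,
some component $y\in\Gamma_0^*\otimes N'$ of $\delta(x)$ is non-zero. We
have $f_1y=0$, so $y=f_1^2\tilde z$ by Lemma~\ref{lem:three} again,
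where $\tilde z$ has weight $\sigma+3\alpha_1$, of height $h+1$.

As in Step (iii) we have $\tilde z=v\otimes z$ and $ax=f_1^2z$, and
Step (ii) gives $u'=bz\in\mathcal T$ with $f_1^2u'=bax=0$. The weight of
$u'$ is $\sigma+(4,-4)$ or $\sigma+(5,-5)$. This contradicts the choice
of $u$.
\end{proof}

\begin{thm}\label{thm:odd}
Suppose $p$ is odd. An $\SL_3$-module $M$ has a good $p$-filtration if
and only if $\St\otimes M$ has a good filtration.
\end{thm}
\begin{proof}
Let $N\ne0$ be an equivariant module with a Weyl filtration, and take
$w\in e_\lambda S$ as in Proposition~\ref{propn:main}. The $G$-submodule
generated by $w$ lies in $e_\lambda S$, so it is an equivariant
submodule. By Lemma~\ref{lem:pure} it is standard and the quotient has a
Weyl filtration. So $N$ has a standard filtration, by induction on its
dimension. Now apply Lemma~\ref{lem:morita}.
\end{proof}

\begin{cor}\label{cor:closed}
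Suppose $p$ is odd. The class of $\SL_3$-modules with a good
$p$-filtration is closed under direct summands, cokernels of injective
homomorphisms and tensor products. It contains every module with a good
filtration.
\end{cor}
\begin{proof}
These statements follow from Theorem~\ref{thm:odd} and the corresponding
properties of good filtrations. For tensor products we note that $\St$
is self-dual, and so is a summand of $\St^{\otimes3}$. Hence
$\St\otimes M\otimes M'$ is a summand of
$(\St\otimes M)\otimes(\St\otimes M')\otimes\St$.
\end{proof}

We write $\gfd(M)$ for the good filtration dimension of $M$, as
in~\cite{fripar,parker}. Similarly we let $\gfd_p(M)$ be the least $d$
for which there is an exact sequence
$0\to M\to M_0\to\cdots\to M_d\to0$ in which every $M_i$ has a good
$p$-filtration.

\begin{cor}
Suppose $p$ is odd. For every $\SL_3$-module $M$ we have
$$\gfd_p(M)=\gfd(\St\otimes M)=\gfd\bigl(\Hom_{G_1}(Q,M)^{(-1)}\bigr).$$
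In particular $\gfd_p\bigl(L(\lambda+p\nu)\bigr)=\gfd\bigl(L(\nu)\bigr)$
for $\lambda\in X_1$ and $\nu\in X^+$.
\end{cor}
\begin{proof}
Let $F$ be either $\St\otimes-$ or $\Hom_{G_1}(Q,-)^{(-1)}$. This
functor is exact, and $F(C)$ has a good filtration exactly when $C$ has
a good $p$-filtration. So $d=\gfd(F(M))$ is at most $\gfd_p(M)$. Choose
an exact sequence
$$0\to M\to M_0\to\cdots\to M_{d-1}\to C\to0$$
in which the $M_i$ have good filtrations. They have good $p$-filtrations
by Corollary~\ref{cor:closed}. Dimension shifting shows that $F(C)$ has
a good filtration, and so $\gfd_p(M)\le d$.
\end{proof}

The numbers $\gfd(L(\nu))$ are given explicitly in~\cite[section
5]{parker}.

\section{Counterexamples for $p=2$ and $p=3$}

We now let $(p,r)$ be $(2,1)$ or $(3,2)$. In these cases $A$ has weights
of height $p$. We combine this with the relation $f_i^p=0$ to construct
an equivariant module in which two Weyl modules map into each other. For
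$i\in\{1,2\}$ we write $i'=3-i$.

\begin{lem}\label{lem:L}
There are weights $\lambda_i\in X_r$, an integer $m\ge1$, and
irreducible $G$-submodules $L_i\cong\Delta(\gamma_i)$ of
$e_{\lambda_{i'}}J^me_{\lambda_i}$ $(i=1,2)$ with the following
properties.
\begin{enumerate}
\item[(i)] $\gamma_2=\gamma_1^*$, $\gamma_1+\gamma_2=p\rho$, and both
coordinates of $\gamma_1$ are positive.
\item[(ii)] Either $\lambda_1\ne\lambda_2$ or $L_1=L_2$.
\item[(iii)] $L_i$ embeds in $D_i=Ae_{\lambda_i}/J^{m+1}e_{\lambda_i}$,
and $JD_i=D_i'\oplus L_i$ for a $G$-submodule $D_i'$ which is stable
under all the $e_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
If $p=2$ then $Q(0)=T(2,2)$ has the composition factor $L(2\rho)$. We
take $\lambda_1=\lambda_2=0$ and $\gamma_1=\rho$.

If $p=3$ then $Q(0)=T(16,16)\cong T(4,4)\otimes T(4,4)\frob$
by~\cite[II, E.9]{jantz}. This has the subquotient
$$L(4,4)\otimes\nabla(4,4)\frob\cong
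L(\rho)\otimes\bigl(L(\rho)\otimes\nabla(4,4)\bigr)\frob.$$
The character of $L(\rho)\otimes\nabla(4,4)$ is the sum of those of the
modules $\nabla((4,4)+\gamma)$, as $\gamma$ runs over the weights of
$L(\rho)$. Taking $\gamma=\alpha_1$ gives the composition factor
$L(6,3)$. So $L(\rho+9(2,1))$ is a composition factor of $Q(0)$. We take
$\lambda_1=\rho$, $\lambda_2=0$ and $\gamma_1=(2,1)$.

In both cases $\gamma_1$ is a weight of $e_{\lambda_2}Je_{\lambda_1}$,
by~\eqref{mult}. Let $m$ be maximal such that it is a weight of
$e_{\lambda_2}J^me_{\lambda_1}$. Each $Q(\lambda)$ is isomorphic to its
contravariant dual. This gives an anti-automorphism of $A$ which fixes
the $e_\lambda$ and changes the signs of all weights. Hence $m$ is also
maximal such that $\gamma_2=\gamma_1^*$ is a weight of
$e_{\lambda_1}J^me_{\lambda_2}$. Let $L_i$ be generated by a non-zero
vector of weight $\gamma_i$ in $e_{\lambda_{i'}}J^me_{\lambda_i}$, with
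the same choice for $i=1$ and $i=2$ when $p=2$. This vector has non-zero
image in $D_i$.

By~\eqref{mult} we have $p^rh(A)\le4(p^r-1)$, and so
$h(A)=p=\hgt\gamma_i$. Also $\Delta(\gamma_i)\cong\nabla(\gamma_i)$ is
irreducible. So in any subquotient of $A$, a non-zero vector of weight
$\gamma_i$ generates a direct summand isomorphic to $\Delta(\gamma_i)$.
Applying this to $e_{\lambda_{i'}}JD_i$ gives (iii).
\end{proof}

Choose dominant weights $\nu_1$ and $\nu_2=\nu_1-p\alpha_1+\gamma_1$
such that $\langle\nu_i,\alpha_i^\vee\rangle\equiv0\pmod p$ for $i=1,2$.
This imposes one congruence on each coordinate of $\nu_1$. We take these
coordinates large enough that the modules $D_i'\otimes\Delta(\nu_i)$
have Weyl filtrations (Proposition~\ref{propn:std}(iv)) and the weights
$$\sigma_i=\nu_i-\alpha_i,\qquad\tau_i=\nu_i-p\alpha_i$$
are dominant. By Lemma~\ref{lem:L}(i) we have
$\nu_i=\gamma_{i'}+\tau_{i'}$.

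Write $v_\nu$ for a highest weight vector of $\Delta(\nu)$. The
congruences make $f_iv_{\nu_i}$ and $f_i^{(p-1)}v_{\sigma_i}$ primitive.
So we have homomorphisms
$$\Delta(\tau_i)\stackrel{\iota_i}{\longrightarrow}\Delta(\sigma_i)
\stackrel{\kappa_i}{\longrightarrow}\Delta(\nu_i),\qquad
\iota_i(v_{\tau_i})=f_i^{(p-1)}v_{\sigma_i},\quad
\kappa_i(v_{\sigma_i})=f_iv_{\nu_i}.$$
These are the simplest of the Carter--Payne homomorphisms~\cite{cp}. We
have $\kappa_i\iota_i=0$, because $f_i^{(p-1)}f_i=0$.

Since $L_i^*\cong\Delta(\gamma_{i'})$, there is also a homomorphism
$\Delta(\nu_i)\to L_i^*\otimes\Delta(\tau_{i'})$ taking $v_{\nu_i}$ to
$v_{\gamma_{i'}}\otimes v_{\tau_{i'}}$. Let
$\theta_i:L_i\otimes\Delta(\nu_i)\to\Delta(\tau_{i'})$ be its adjoint.
The image of $f_iv_{\nu_i}$ is
$$f_iv_{\gamma_{i'}}\otimes v_{\tau_{i'}}
+v_{\gamma_{i'}}\otimes f_iv_{\tau_{i'}},$$
and $f_iv_{\gamma_{i'}}\ne0$. Hence
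\begin{equation}\label{onto}
\theta_i(L_i\otimes\im\kappa_i)=\Delta(\tau_{i'}).
\end{equation}

\begin{propn}\label{propn:counter}
The $G$-module
$$N=\bigoplus_{i=1}^2\Bigl(\Delta(\sigma_i)\oplus
\bigl(D_i'\otimes\Delta(\nu_i)\bigr)\Bigr)$$
can be made into an equivariant module with no standard filtration.
\end{propn}
\begin{proof}
Let $E=\bigoplus_iD_i\otimes\Delta(\nu_i)$, with $A$ acting on the first
factors. This is an equivariant module, and
$E_0=\bigoplus_iL_i\otimes\Delta(\nu_i)$ is killed by $J$. As
$G$-modules,
$$JE=\bigoplus_i(D_i'\oplus L_i)\otimes\Delta(\nu_i),\qquad
E/E_0=\bigoplus_i(ke_{\lambda_i}\oplus D_i')\otimes\Delta(\nu_i).$$
Define $G$-homomorphisms $\phi:JE\to N$ and $\psi:N\to E/E_0$ as
follows. Both are the identity on $D_i'\otimes\Delta(\nu_i)$. On
$L_i\otimes\Delta(\nu_i)$ we put $\phi=\iota_{i'}\theta_i$, and for
$n\in\Delta(\sigma_i)$ we put $\psi(n)=e_{\lambda_i}\otimes\kappa_i(n)$.
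As $\kappa_i\iota_i=0$, the composite $\psi\phi$ is the natural map
$JE\to E/E_0$.

Let the idempotents act on $D_i'\otimes\Delta(\nu_i)$ as they do in $E$,
and let $\Delta(\sigma_i)\subseteq e_{\lambda_i}N$. Then $\phi$ and
$\psi$ commute with the idempotents. The action of $J$ on $E$ induces a
map $J\otimes E/E_0\to JE$, and we define
$$a\cdot n=\phi\bigl(a\psi(n)\bigr)\qquad(a\in J,\ n\in N).$$
For $a,a'\in J$ we have
$a'\cdot(a\cdot n)=\phi\bigl(a'\psi\phi(a\psi(n))\bigr)=(a'a)\cdot n$.
So $N$ is an equivariant module.

Suppose that $0=N_0\subset N_1\subset\cdots\subset N_t=N$ is a standard
filtration. Let $\pi_i:N\to\Delta(\sigma_i)$ be the projection of
$G$-modules. Take $j$ minimal such that
$\pi_i(N_j)=\Delta(\sigma_i)$ for some $i$, and fix such an $i$.

We have $L_iN_j\subseteq N_{j-1}$. Since $J^m$ kills $JE$, the module
$L_i$ kills both $D_1'\otimes\Delta(\nu_1)$ and
$D_2'\otimes\Delta(\nu_2)$. So Lemma~\ref{lem:L}(ii) gives
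$$L_iN_j\subseteq\im\iota_1\oplus\im\iota_2\subseteq R_+N,$$
and~\eqref{onto} gives $\pi_{i'}(L_iN_j)=\im\iota_{i'}$. Hence there is
a vector $n\in N_{j-1}\cap R_+N$ of weight $\tau_{i'}$ with
$\pi_{i'}(n)\ne0$. By Lemma~\ref{lem:rel}(i) we have $n\in R_+N_{j-1}$.
So $\pi_{i'}(N_{j-1})$ has a weight strictly greater than $\tau_{i'}$,
and therefore contains $f_{i'}^{(c)}v_{\sigma_{i'}}$ for some $c$ with
$0\le c\le p-2$.

Apply the $c$th divided power of the positive root vector for
$\alpha_{i'}$. This gives $\binom{s}{c}v_{\sigma_{i'}}$, where
$s=\langle\sigma_{i'},\alpha_{i'}^\vee\rangle\equiv p-2\pmod p$, and
this vector is non-zero. Thus $\pi_{i'}(N_{j-1})=\Delta(\sigma_{i'})$,
contradicting the minimality of $j$.
\end{proof}

\begin{thm}\label{thm:fail}
Suppose $p=2$ and $r\ge1$, or $p=3$ and $r\ge2$. Then there is an
$\SL_3$-module $M$ such that $\St_r\otimes M$ has a good filtration but
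$M$ has no good $(p,r)$-filtration.
\end{thm}
\begin{proof}
The module $N$ of Proposition~\ref{propn:counter} has a Weyl filtration.
So the anti-equivalence in the proof of Lemma~\ref{lem:morita} gives $M$
when $(p,r)$ is $(2,1)$ or $(3,2)$. If $M$ has the stated properties for
$r$, then $M\frob$ has them for $r+1$; see~\cite[section 4.1]{and2}.
\end{proof}

Theorems~\ref{thm:odd} and~\ref{thm:fail} show that $\mathrm D(1)$ holds
for $\SL_3$ exactly when $p$ is odd. Andersen~\cite[section 4.1]{and2}
proved that $\mathrm D(r+1)$ implies $\mathrm D(r)$, and noted that no
reduction to the case $r=1$ was known. We see that for $\SL_3$ in
characteristic $3$ there can be none, since $\mathrm D(1)$ is true and
$\mathrm D(2)$ is false.

For $p\ge5$ and $r\ge2$ the algebra $A$ can have weights of height $3$,
so the proof of Proposition~\ref{propn:main} does not apply. It has no
weights of height $p$, so the construction of this section does not
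apply either. These are the cases of $\mathrm D(r)$ for $\SL_3$ which we
leave open.

\end{document}
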